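\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\title{Weak survival and nonamenability\\ for branching random walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertacchi and Zucca proved that the branching random walk on a non-oriented
multigraph with a finite quotient has a pure weak phase exactly when the
multigraph is nonamenable. We give a short, self-contained proof. Two
supermartingales, read directly from the transition rates, identify both
critical values and give extinction at each of them. Two elementary
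inequalities then compare the ratio of the critical values with the
isoperimetric constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Population models on graphs which expand quickly can have phases that are never
seen on $\Z^d$. A basic example is the branching random walk (BRW) with
parameter $\lambda>0$ on a multigraph $X$. A particle at $x$ dies at rate $1$
and places a child at $y$ at rate $\lambda n_{xy}$, where $n_{xy}$ counts the
edges from $x$ to $y$. Starting from one particle at a vertex $o$, one says
that there is
\begin{enumerate}[$(i)$]
\item \emph{weak}, or global, \emph{survival} if with positive probability the
population never vanishes;
\item \emph{strong}, or local, \emph{survival} if with positive probability
$o$ is occupied at arbitrarily large times.
\end{enumerate}
Let $\lambda_w\le\lambda_s$ be the infima of the parameters for which $(i)$ and
$(ii)$ hold. When $\lambda_w<\lambda_s$ the BRW has a \emph{pure weak phase}.

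Pemantle and Stacey \cite{PS} showed that $1/\lambda_s$ is the growth rate
$M_s$ of the number of closed paths, and that on general graphs nonamenability
is neither necessary nor sufficient for a pure weak phase. Stacey \cite{St}
proved that the two properties are equivalent on regular graphs and on
quasi-transitive graphs. Bertacchi and Zucca \cite{BZ} extended the equivalence
to all non-oriented $\cF$-multigraphs (Definition~\ref{def:F}). They also
showed that on $\cF$-multigraphs $1/\lambda_w$ is the growth rate $M_w$ of the
number of all paths from $o$, and they settled the behavior at the critical
values. These results are Theorems 3.1, 3.9 and 3.12 of \cite{BZ}. We reprove
them, with the same hypotheses, as Theorems~\ref{th:strong}, \ref{th:weak}
and~\ref{th:main}.

The proof in \cite{BZ} treats $\lambda_s$ by an embedded Galton--Watson process
and first-return generating functions. It treats $\lambda_w$ by a generalized
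branching process and a projection of the BRW onto a finite multigraph. It then
identifies $M_s$ with an operator norm and applies a Dirichlet inequality to
the components of the two-step multigraph. A later approach \cite{BZ2} (see
also the survey \cite{BZ3}) obtains $\lambda_w$ from the fixed points of an
infinite-dimensional generating function, and keeps the Galton--Watson process
for $\lambda_s$.

We need none of these constructions. The main observation is that, if a
weighted count of the particles is followed through single births and deaths,
then every event at $x$ changes it by the weight of $x$. When this count is a
supermartingale it converges, so only finitely many events take place at $x$.
This gives local and global extinction at once, critical cases included. A
product over the particles gives both kinds of survival. Finally, the test
functions that enter these two supermartingales also give the two directions of
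the equivalence with nonamenability, so no operator theory is required.

The individual ingredients have a history. Additive supermartingales for
branching Markov chains appear in \cite{MV,GM}, and for branching diffusions in
\cite{EK}. Gantert and M\"uller \cite{GM} use one to bound the mean of an
embedded Galton--Watson process and so prove transience at criticality. Our
survival criterion is essentially that of \cite[Theorem 4.2]{BZ2}, and Maillard
and Tough \cite{MT} prove a general one with a multiplicative supermartingale.
Lemma~\ref{lem:test}(a),(b) is classical (see \cite[Chapter 6]{Se} and
\cite{GM}), and the Perron--Frobenius weight is taken from \cite{St,BZ}.
Lemma~\ref{lem:iso} is the discrete Cheeger inequality \cite{Do,Ge,Mo} for a
Doob transform. We prove its upper bound by a rearrangement of the usual
level-set argument and its lower bound by Barta's device \cite{Ba}. Our
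contribution is the shorter route through these ideas. The only theorems that
we use without proof are the Perron--Frobenius theorem for finite matrices, the
convergence of nonnegative supermartingales and the conditional Borel--Cantelli
lemma.

Section~\ref{sec:def} contains the definitions, the test functions and the two
supermartingales. The main results are proved in Section~\ref{sec:main}.
Section~\ref{sec:ext}, on which they do not depend, records two extensions.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Multigraphs}

A multigraph on a finite or countable set $X$ is described by a nonzero matrix
$N=(n_{xy})$ of nonnegative integers. We always assume that it is connected
($N$ is irreducible) and has bounded degree
($M:=\sup_x\sum_y n_{xy}<\infty$). It is \emph{non-oriented} if $N$ is
symmetric. We write $Nf(x):=\sum_y n_{xy}f(y)$, and $\delta_x$ for the
indicator of $x$. The entry $\gamma^n_{x,y}$ of $N^n$ counts the paths of
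length $n$ from $x$ to $y$, and $T^n_x:=\sum_y\gamma^n_{x,y}$. Fix $o\in X$ and
put
\[
M_s:=\limsup_n(\gamma^n_{o,o})^{1/n},\qquad M_w:=\limsup_n (T^n_o)^{1/n}.
\]
By connectedness these numbers do not depend on $o$, and
$0<M_s\le M_w\le M$.

\begin{defn}[\cite{BZ}]\label{def:F}
$X$ is an \emph{$\cF$-multigraph} if there are a finite multigraph $Y$, with
matrix $\widetilde N=(\tilde n_{yy'})$, and a surjection $\varphi:X\to Y$ such
that
\[
\sum_{z\in\varphi^{-1}(y)}n_{xz}=\tilde n_{\varphi(x)y}
\qquad\text{for all }x\in X,\ y\in Y.
\]
\end{defn}

\subsection{Test functions}

\begin{lem}\label{lem:test}
\begin{enumerate}[(a)]
\item There is $u:X\to(0,\infty)$ with $Nu\le M_su$.
\item If $0<r<M_s$, there is a finitely supported $f\ge0$ with $f(o)>0$ and
$Nf\ge rf$.
\item If $X$ is an $\cF$-multigraph, there are $C<\infty$ and $h:X\to[1,C]$
with $Nh=M_wh$.
\end{enumerate}
\end{lem}

\begin{proof}
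(a) For $r>M_s$ the function $G_r:=\sum_{n\ge0}r^{-n}N^n\delta_o$ satisfies
$1\le G_r(o)<\infty$ and $NG_r\le rG_r$. Take $r_k\downarrow M_s$ and
$u:=\liminf_k G_{r_k}/G_{r_k}(o)$. Then $u(o)=1$, and $Nu\le M_su$ by Fatou's
lemma. Iteration gives $\gamma^n_{x,y}u(y)\le M_s^nu(x)$, so connectedness
makes $u$ finite and positive everywhere.

(b) Choose $m\ge1$ with $\gamma^m_{o,o}>r^m$. Let $B$ be the finite set of
vertices reachable from $o$ in at most $m$ steps, and let $N_B$ be $N$ with the
entries outside $B\times B$ set to zero. Then $N_B^m\delta_o\ge r^m\delta_o$,
so $f:=\sum_{n=0}^{m-1}r^{-n}N_B^n\delta_o$ satisfies
\[
Nf\ge N_Bf=r\,(f-\delta_o+r^{-m}N_B^m\delta_o)\ge rf .
\]

(c) The finite matrix $\widetilde N$ is irreducible because $N$ is. By the
Perron--Frobenius theorem $\widetilde Na=\theta a$ for some $\theta>0$ and some
strictly positive vector $a$, which we scale so that $\min a=1$. Put
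$h:=a\circ\varphi$ and $C:=\max a$. Definition~\ref{def:F} gives $Nh=\theta h$.
Hence $T^n_o\le\theta^nh(o)\le CT^n_o$, and $\theta=M_w$.
\end{proof}

\subsection{Two supermartingales}

Let $\eta_t(x)$ be the number of particles at $x$ at time $t$, with
$\eta_0=\delta_o$. This is a Markov chain on finite configurations with
generator
\[
\cL F(\eta)=\sum_x\eta(x)\Big[F(\eta-\delta_x)-F(\eta)
+\lambda\sum_y n_{xy}\big(F(\eta+\delta_y)-F(\eta)\big)\Big].
\]
It does not explode, since after $k$ jumps the total jump rate is at most
$(k+1)(1+\lambda M)$.

We recall the standard fact that, almost surely, if some vertex $z$ is occupied
at arbitrarily large times then so is any other vertex $y$. Indeed, whenever
$z$ is occupied, the conditional probability that $y$ is occupied one time unit
later is at least a constant $p(z,y)>0$. The conditional Borel--Cantelli lemma,
applied along occupation times of $z$ at least one unit apart, gives the claim.

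\begin{lem}\label{lem:mart}
\begin{enumerate}[(a)]
\item Let $u:X\to(0,\infty)$ satisfy $\lambda Nu\le u$. If $A\subseteq X$ and
$\inf_Au>0$, then almost surely $A$ is eventually unoccupied.
\item Let $f\ge0$ be bounded, with $f(o)>0$ and $Nf\ge rf$ for some
$r>1/\lambda$. Then with positive probability the set $\{f>0\}$ is occupied at
all large times.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\cL F(\eta)$ is the total jump rate at $\eta$ times the expected
change of $F$ at the next jump. So if $F\ge0$ and $\cL F\le0$, the values of
$F$ along the jump chain (stopped at extinction) form a nonnegative
supermartingale. Thus $F(\eta_t)$ has almost surely a finite limit, whose mean
is at most $F(\delta_o)$.

(a) For $W(\eta):=\sum_x\eta(x)u(x)$ we have
\[
\cL W(\eta)=\sum_x\eta(x)\big[\lambda Nu(x)-u(x)\big]\le0,
\]
so $W(\eta_t)$ converges. A birth in $A$ increases $W$ by at least $\inf_Au$.
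Hence only finitely many particles are born in $A$, and each of them dies in
finite time.

(b) Put $v:=\eps f$, with $\eps>0$ so small that $1-v\ge1/(\lambda r)$. Then
$\lambda Nv\ge\lambda rv\ge v/(1-v)$. For $Z(\eta):=\prod_x(1-v(x))^{\eta(x)}$
we have
\[
\cL Z(\eta)=Z(\eta)\sum_x\eta(x)\Big[\frac{v(x)}{1-v(x)}-\lambda Nv(x)\Big]\le0 .
\]
So $\lim_tZ(\eta_t)$ has mean at most $1-v(o)<1$, and it is less than $1$ with
positive probability. This proves the claim, because $Z=1$ whenever $\{f>0\}$
is unoccupied.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The critical values}

\begin{teo}\label{th:strong}
On any multigraph there is strong survival if and only if $\lambda M_s>1$. In
particular $\lambda_s=1/M_s$, and at $\lambda_s$ local extinction is almost
sure.
\end{teo}

\begin{proof}
If $\lambda M_s\le1$, apply Lemma~\ref{lem:mart}(a) to $A=\{o\}$ and the
function $u$ of Lemma~\ref{lem:test}(a). If $\lambda M_s>1$, take
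$r\in(1/\lambda,M_s)$ and apply Lemma~\ref{lem:mart}(b) to the function $f$ of
Lemma~\ref{lem:test}(b). Since $\{f>0\}$ is finite, with positive probability
one of its vertices, and hence $o$, is occupied at arbitrarily large times.
\end{proof}

\begin{teo}\label{th:weak}
On an $\cF$-multigraph there is weak survival if and only if $\lambda M_w>1$.
In particular $\lambda_w=1/M_w$, and at $\lambda_w$ global extinction is almost
sure.
\end{teo}

\begin{proof}
Take $h$ from Lemma~\ref{lem:test}(c). If $\lambda M_w\le1$, apply
Lemma~\ref{lem:mart}(a) with $u=h$ and $A=X$. If $\lambda M_w>1$, apply
Lemma~\ref{lem:mart}(b) with $f=h$ and $r=M_w$.
\end{proof}

Since $o$ is arbitrary and particles evolve independently, both theorems hold
for every finite nonempty initial configuration.

\subsection{Nonamenability and the weak phase}

A multigraph is \emph{nonamenable} if
\[
\iota:=\inf_S\frac1{|S|}\sum_{x\in S,\,y\notin S}n_{xy}>0 .
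\]
Here and below $S$ ranges over the finite nonempty subsets of $X$.

\begin{teo}\label{th:main}
On a non-oriented $\cF$-multigraph, $\lambda_w<\lambda_s$ if and only if the
multigraph is nonamenable.
\end{teo}

For the proof we weight the edges by the function $h$ of
Lemma~\ref{lem:test}(c). Put
\[
c_{xy}:=\frac{n_{xy}h(x)h(y)}{M_w},\qquad
c(A,B):=\sum_{x\in A,\,y\in B}c_{xy},\qquad
\kappa:=\inf_S\frac{c(S,S^c)}{c(S,X)} .
\]
Then $c_{xy}=c_{yx}$ and $\sum_yc_{xy}=h(x)^2$.

\begin{lem}\label{lem:iso}
On a non-oriented $\cF$-multigraph,
$1-\kappa\le M_s/M_w\le\sqrt{1-\kappa^2}$.
\end{lem}

\begin{proof}
\emph{Lower bound.} Take $u$ from Lemma~\ref{lem:test}(a) and put $w:=u/h$.
Pairing $(x,y)$ with $(y,x)$ and using $t+1/t\ge2$, we get
\[
c(S,S)\le\sum_{x,y\in S}c_{xy}\frac{w(y)}{w(x)}
\le\sum_{x\in S}h(x)^2\,\frac{Nu(x)}{M_w\,u(x)}
\le\frac{M_s}{M_w}\,c(S,X).
\]
The supremum of $c(S,S)/c(S,X)$ is $1-\kappa$, so the bound follows.

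\emph{Upper bound.} Let $0<r<M_s$. Take $f$ from Lemma~\ref{lem:test}(b),
scaled so that $\sum_xf(x)^2=1$, and put $g:=f/h$. Then
\begin{equation}\label{eq:one}
\sum_{x,y}c_{xy}\,g(x)^2=1,\qquad
\sum_{x,y}c_{xy}\,g(x)g(y)=\frac1{M_w}\sum_xf(x)\,Nf(x)\ge\frac r{M_w}.
\end{equation}
The sets $S_t:=\{g^2>t\}$, $t>0$, are finite, and $|g(x)^2-g(y)^2|$ is the
length of the interval of those $t$ for which $S_t$ contains exactly one of
$x,y$. Therefore
\begin{equation}\label{eq:two}
\sum_{x,y}c_{xy}\,|g(x)^2-g(y)^2|=2\int_0^\infty c(S_t,S_t^c)\,dt
\ge2\kappa\int_0^\infty c(S_t,X)\,dt=2\kappa .
\end{equation}
Now the plane vector $\big(2g(x)g(y),\,|g(x)^2-g(y)^2|\big)$ has length
$g(x)^2+g(y)^2$. Add these vectors with weights $c_{xy}$. By the triangle
inequality and \eqref{eq:one} the sum has length at most $2$. By \eqref{eq:one}
and \eqref{eq:two} its coordinates are at least $2r/M_w$ and $2\kappa$. Hence
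$(r/M_w)^2+\kappa^2\le1$, and we let $r\uparrow M_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:strong} and~\ref{th:weak}, $\lambda_w/\lambda_s=M_s/M_w$.
By Lemma~\ref{lem:iso} this ratio is less than $1$ exactly when $\kappa>0$.
Since $1\le h\le C$, we have $C^{-2}\iota\le M_w\kappa\le C^2\iota$, so
$\kappa>0$ exactly when $\iota>0$.
\end{proof}

\subsection{Examples}

Two familiar random walks show that each implication of Theorem~\ref{th:main}
can fail for oriented multigraphs. In both examples the degree is constant, so
Definition~\ref{def:F} holds with $|Y|=1$.

\begin{exm}
On $\Z$ let $n_{x,x+1}=2$ and $n_{x,x-1}=1$. This multigraph is amenable. Here
$M_w=3$ and $\gamma^{2n}_{0,0}=\binom{2n}{n}2^n$, so
$\lambda_w=1/3<1/\sqrt8=\lambda_s$.
\end{exm}

\begin{exm}
In the rooted binary tree give every vertex one edge to each child and two
edges to its parent (two loops at the root $o$). At least $|S|$ edges leave any
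finite set $S$, so this multigraph is nonamenable. Under the random walk $N/4$
the distance from $o$ is a reflected symmetric walk, which is recurrent. Thus
$\sum_n4^{-n}\gamma^n_{o,o}=\infty$, whence $M_s=M_w=4$ and
$\lambda_w=\lambda_s$.
\end{exm}

\section{Uniform growth and weighted graphs}\label{sec:ext}

Following \cite{BZ}, say that $M_w$ is \emph{attained uniformly} if for every
$r\in(0,M_w)$ there is $m$ such that $\max_{1\le n\le m}r^{-n}T^n_x\ge1$ for
all $x$. This holds on $\cF$-multigraphs, where Lemma~\ref{lem:test}(c) gives
$T^n_x\ge M_w^n/C$. Lemma~\ref{lem:mart} also yields \cite[Theorem 3.4]{BZ}.

\begin{teo}
If $M_w$ is attained uniformly, then $\lambda_w=1/M_w$.
\end{teo}

\begin{proof}
If $\lambda M_w<1$, then $u(x):=\sum_{n\ge0}\lambda^nT^n_x$ is finite, $u\ge1$
and $\lambda Nu\le u$. Lemma~\ref{lem:mart}(a) with $A=X$ gives global
extinction. If $\lambda M_w>1$, take $r\in(1/\lambda,M_w)$ and $m$ as above.
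The function $f(x):=\max_{0\le n<m}r^{-n}T^n_x$ is bounded and at least $1$.
Since $T^0_x=1$,
\[
r^{-1}Nf(x)\ge\max_{1\le n\le m}r^{-n}T^n_x\ge f(x),
\]
and Lemma~\ref{lem:mart}(b) gives weak survival.
\end{proof}

All our results remain true for \emph{weighted graphs}, that is, when $N$ is
any nonzero irreducible matrix of nonnegative reals with bounded row sums. The
only change is in Lemma~\ref{lem:test}(b), where one chooses a finite $B\ni o$
with $N_B^m\delta_o(o)>r^m$ by monotone convergence. A stochastic matrix $N$
gives the modified BRW of \cite{St,BZ}, with $h\equiv1$ and $\lambda_w=1$.

Finally, Definition~\ref{def:F} was used only to produce $h$. So
Theorems~\ref{th:weak} and~\ref{th:main} hold (the latter for symmetric $N$)
whenever $N$ has a positive eigenfunction bounded away from $0$ and $\infty$.

\end{document}
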